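\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\la{\langle}
\def\ra{\rangle}
\def\js{\mathrm{js}}
\def\jx{\mathrm{jx}}
\def\tw{\mathrm{tw}}
\def\bs{\mathrm{bs}}

\begin{document}

\title[A short proof of the slope conjecture for Montesinos knots]
{A short proof of the slope conjecture for a class of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Lee and van der Veen proved the strong slope conjecture for
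Montesinos knots with one negative tangle, under a parity condition. We give a
short proof of their theorem. Tangle addition makes the colored skein space of a
square into an algebra with one generator, in which the crossingless diagrams
are Newton polynomials. The degree of the colored Jones polynomial is found by
multiplying these polynomials.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{The slope conjecture and Montesinos knots}

The degree of the colored Jones polynomial of a knot grows quadratically with
the color. According to the slope conjecture of Garoufalidis~\cite{Ga1}, the
growth rate is the boundary slope of an essential surface. The strong version of
Kalfagianni and Tran~\cite{KT} adds that the linear term records the Euler
characteristic of that surface.

Both statements hold for adequate knots~\cite{FKP,KT}. Non-adequate Montesinos
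knots are a natural next case, because Hatcher and Oertel~\cite{HO} have
described their essential surfaces. The difficulty is to find the degree, since
the top terms of the usual state sums cancel. Families with three tangles were
treated using $6j$-symbols by Lee and van der Veen~\cite{LV1} and by Leng, Yang
and Liu~\cite{LYL1,LYL2}. Garoufalidis, Lee and van der Veen~\cite{GLV} allowed
arbitrarily many tangles. They classify the Kauffman states of top degree on a
cabled pretzel diagram, cancel most of them, and pass to Montesinos knots by
tangle replacements. Lee and van der Veen~\cite{LV2} later rederived the pretzel
degree formula from Khovanov's expansion of the Jones--Wenzl idempotent.

We prove the theorems of~\cite{GLV} by polynomial interpolation. From skein
theory we use only the fusion and untwisting formulas and the value of the theta
graph. No Kauffman states, $6j$-symbols or expansions of idempotents are needed,
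and pretzel knots require no separate treatment.

\subsection{Results}
\label{sub.results}

Let $J_{K,n}(v)$ be the $n$-th colored Jones polynomial of a knot $K$, with
value $(v^{2n}-v^{-2n})/(v^2-v^{-2})$ on the unknot, and let $\delta_K(n)$ be
its maximal degree in $v$. By~\cite{Ga2} there are periodic functions $\js_K$,
$\jx_K$, $c_K$ with
\[
\delta_K(n)=\js_K(n)n^2+\jx_K(n)n+c_K(n)
\]
for large $n$. A connected, properly embedded surface $S$ in the exterior of $K$
is \emph{essential} if it is $\pi_1$-injective and not boundary parallel. We
write $\bs(S)$ for its boundary slope and $\#S$ for its number of sheets, the
minimal number of points in which $\partial S$ meets a meridian.

\begin{conjecture}[Strong slope conjecture]
For every large $n$ there is an essential surface $S$ with $\bs(S)=\js_K(n)$
such that $2\chi(S)/\#S$ is a value of $\jx_K$.
\end{conjecture}

Let $K(r_0,\dots,r_m)$ be the Montesinos link with rational tangles
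$r_0,\dots,r_m$, and let $P(q_0,\dots,q_m)=K(1/q_0,\dots,1/q_m)$ be a pretzel
link. For $q=(q_0,\dots,q_m)$ put
\begin{equation}
\label{eq.s}
s(q)=1+q_0+\frac{1}{\sum_{i=1}^m(q_i-1)^{-1}},\qquad
s_1(q)=\frac{\sum_{i=1}^m(q_i+q_0-2)(q_i-1)^{-1}}{\sum_{i=1}^m(q_i-1)^{-1}}.
\end{equation}
The next two theorems are the main results of~\cite{GLV}.

\begin{theorem}
\label{thm.P}
Let $m\geq2$ be even and let $q_0<-1<1<q_1,\dots,q_m$ be odd. Then
$P=P(q_0,\dots,q_m)$ satisfies the strong slope conjecture, and $\js_P$, $\jx_P$
are the following constants.
\begin{itemize}
\item[(a)] If $s(q)<0$, then $\js_P=-2s(q)$ and $\jx_P=-2s_1(q)+4s(q)-2(m-1)$.
\item[(b)] If $s(q)\geq0$, then $s_1(q)\geq0$, $\js_P=0$ and $\jx_P=-2(m-1)$.
\end{itemize}
\end{theorem}

The statement in~\cite{GLV} also lists the case $s(q)=0$, $s_1(q)<0$, which by
(b) does not occur.

A rational number $r$ with $|r|<1$ has exactly one expansion
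\[
r=\cfrac{1}{r[1]+\cfrac{1}{r[2]+\dots+\cfrac{1}{r[\ell]}}}
\]
in which $\ell$ is even and the $r[j]$ are nonzero integers with the sign of
$r$. For $r=0$ we take $\ell=0$. Let $[r]_e$ and $[r]_o$ be the sums of the
$r[j]$ over the even and the odd $j\geq3$, and let $[r]=[r]_e+[r]_o$. These
expansions give a diagram $D_K$ of $K=K(r_0,\dots,r_m)$, see
Section~\ref{sub.tangles}. It has writhe $\omega(D_K)$ and $c(D_K)$ crossings.
Set
\[
q_i=\lceil 1/r_i\rceil\qquad(0\leq i\leq m).
\]
For $r_i>0$ this is $r_i[1]+1$. For $r_0<0$ it is $r_0[1]-1$ if $1/r_0$ is an
integer and $r_0[1]$ otherwise, so these are the integers used in~\cite{GLV}.

\begin{theorem}
\label{thm.M}
Let $K=K(r_0,\dots,r_m)$ be a knot with $m\geq2$ even and
$-1<r_0<0<r_1,\dots,r_m<1$. Suppose that $q_0<-1<1<q_1,\dots,q_m$ are odd, and
let $P=P(q_0,\dots,q_m)$. Put $q_0'=0$ if $r_0=1/q_0$ and $q_0'=r_0[2]$
otherwise. Then $K$ satisfies the strong slope conjecture, and $\js_K$, $\jx_K$
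are the constants
\begin{align*}
\js_K&=\js_P-q_0'-[r_0]-\omega(D_P)+\omega(D_K)
+\sum_{i=1}^m\bigl(r_i[2]-1+[r_i]\bigr),\\
\jx_K&=\jx_P-2\frac{q_0'}{r_0[2]}+2[r_0]_o
-2\sum_{i=1}^m\bigl(r_i[2]-1+[r_i]_e\bigr).
\end{align*}
\end{theorem}

We deduce both theorems from one slightly more general statement. Let $e(r)$ and
$o(r)$ be the sums of the $|r[j]|$ over all even and all odd $j$, and let
$c(r)=e(r)+o(r)$.

\begin{theorem}
\label{thm.main}
Let $K=K(r_0,\dots,r_m)$ be a knot with $m\geq2$ and
$-1<r_0<0<r_1,\dots,r_m<1$. Suppose that $q_0,\dots,q_m$ have the same parity
and that all $|q_i|\geq3$. Put $s=s(q)$, $s_1=s_1(q)$,
$\rho=q_0-1/r_0\in[0,1)$ and
\[
\alpha=\omega(D_K)+c(D_K)+2q_0,\qquad \beta=1-e(\rho)-\sum_{i=1}^m e(r_i).
\]
Then $K$ satisfies the strong slope conjecture, with
\begin{equation}
\label{eq.main}
(\js_K,\jx_K)=
\begin{cases}
(\alpha,\ 2\beta)&\text{if }s\geq0,\\
(\alpha-2s,\ 2\beta+4s-2s_1)&\text{if }s<0.
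\end{cases}
\end{equation}
\end{theorem}

\begin{example}
The knot $K(-\frac{46}{327},\frac{35}{151},\frac5{31},\frac{16}{35},\frac15)$
of~\cite[Example~1.4]{GLV} has $q=(-7,5,7,3,5)$, $s=-\frac{36}7$,
$s_1=-\frac{32}7$ and $\rho=\frac5{46}$. Its diagram has $61$ crossings and
writhe $-43$. Thus $\alpha=4$ and $\beta=-21$, and \eqref{eq.main} returns the
values $\js_K=\frac{100}7$, $\jx_K=-\frac{374}7$ found there.
\end{example}

\subsection{Plan of the proof}

In Section~\ref{sec.cj} we identify the crossingless skein elements with monic
polynomials $b_0,\dots,b_n$ in one variable. We find the leading coefficients of
a positive rational tangle in this basis by adding one crossing at a time.
Summing the positive tangles amounts to multiplying polynomials, and to leading
order the negative tangle sees only the top term of a product
$b_{k_1}\cdots b_{k_m}$. This gives $\delta_K$ as the maximum of a quadratic
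function, which we evaluate in Section~\ref{sec.QIP} by completing the square.

Section~\ref{sec.surfaces} supplies the surfaces. They are the two surfaces
of~\cite{GLV}, and as in that paper their incompressibility rests on the work of
Hatcher and Oertel.

From now on $K$ is as in Theorem~\ref{thm.main}, and we abbreviate
\[
a_0=-q_0\geq3,\qquad a_i=q_i-1=r_i[1]\geq2\quad(1\leq i\leq m).
\]

\section{Preliminaries}

\subsection{Rational tangles}
\label{sub.tangles}

Tangles are drawn in a square with endpoints at the corners; see~\cite{KL} for
background. The sum $T\oplus T'$ places $T'$ to the right of $T$, and $T*T'$
places $T'$ below $T$. The closure $N(T)$ joins the two upper corners and the
two lower corners, and $T^\circ$ is $T$ rotated by a quarter turn. Let
$\mathbf0$ be the tangle of two horizontal arcs. Let $\sigma$ be the single
crossing for which $N(\sigma)$ has writhe $-1$. Its mirror image is
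$\sigma^\circ$.

Passing from $T$ to $T\oplus\sigma$ adds a \emph{horizontal} crossing and
changes the fraction $p/q$ of a rational tangle to $(p+q)/q$. Passing to
$T*\sigma$ adds a \emph{vertical} crossing and changes it to $p/(p+q)$. For
$0\leq r<1$ the diagram $T_r$ is built from $\mathbf0$ by adding $r[\ell]$
horizontal crossings, then $r[\ell-1]$ vertical ones, and so on, ending with
$r[1]$ vertical crossings. Its mirror image is $T_{-r}$. So $T_r$ has $e(r)$
horizontal and $o(r)$ vertical crossings. We set
\[
D_K=N(T_{r_0}\oplus\dots\oplus T_{r_m}).
\]

A quarter turn exchanges $\oplus$ with $*$ and sends the fraction $x$ to $-1/x$.
Since $r_0=-1/(a_0+\rho)$, we have
\begin{equation}
\label{eq.T0}
T_{r_0}=(T_\rho\oplus\underbrace{\sigma\oplus\dots\oplus\sigma}_{a_0})^\circ
\end{equation}
up to the order of the factors in the operations $\oplus$ and $*$. Here every
crossing changes from horizontal to vertical or conversely, except the very
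first one, which is a tangle by itself and counts as horizontal on both sides.
Hence
\begin{equation}
\label{eq.count}
e(r_0)=o(\rho)+1,\qquad o(r_0)=a_0+e(\rho)-1,\qquad c(r_0)=a_0+c(\rho).
\end{equation}

\subsection{Skein theory and the colored Jones polynomial}

We work over $\BQ(v)$ with the Kauffman bracket $\la\,\cdot\,\ra$ at $A=v^{-1}$.
Thus $\sigma=v\,\mathbf0+v^{-1}\mathbf0^\circ$, and a circle has the value
$-v^2-v^{-2}$. The degree and the leading term of a rational function refer to
its expansion at $v=\infty$, and $\deg0=-\infty$. We write $f\sim g$ if $f$ and
$g$ are nonzero and have the same leading term. Let $\cO$ be the ring of
rational functions of degree at most $0$. Put $\{k\}=v^{2k}-v^{-2k}$ and
$\{k\}!=\{1\}\cdots\{k\}$.

Fix $n\geq1$. Let $\cH$ be the skein space of the square with $n$ endpoints at
each corner, each group of $n$ passing through a Jones--Wenzl idempotent. It is
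an algebra under $\oplus$, and we write this product as $XY$. A tangle and its
$n$-cable in $\cH$ are denoted by the same letter. With $\tau(X)=\la N(X)\ra$,
the colored Jones polynomial is
\begin{equation}
\label{eq.J}
J_{K,n+1}(v)=(-1)^n\bigl((-1)^nv^{n(n+2)}\bigr)^{\omega(D_K)}\,
\tau(T_{r_0}T_{r_1}\cdots T_{r_m}).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\begin{scope}
\draw (0,0) to[bend left=20] node[below=2pt]{$n-k$} (2.4,0);
\draw (0,2) to[bend right=20] node[above=2pt]{$n-k$} (2.4,2);
\draw (0,0) to[bend right=20] node[left]{$k$} (0,2);
\draw (2.4,0) to[bend left=20] node[right]{$k$} (2.4,2);
\foreach \x/\y in {0/0,2.4/0,0/2,2.4/2}
  \node[draw,fill=white,inner sep=4pt] at (\x,\y) {};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw (0,0) -- node[left]{$n$} (0.9,1) -- node[left]{$n$} (0,2);
\draw (3,0) -- node[right]{$n$} (2.1,1) -- node[right]{$n$} (3,2);
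\draw (0.9,1) -- node[above]{$2j$} (2.1,1);
\fill (0.9,1) circle (2pt);
\fill (2.1,1) circle (2pt);
\foreach \x/\y in {0/0,3/0,0/2,3/2}
  \node[draw,fill=white,inner sep=4pt] at (\x,\y) {};
\end{scope}
\end{tikzpicture}
\caption{The crossingless element $B_k$ and the trivalent graph $I_j$.}
\label{fig.bases}
\end{figure}

Figure~\ref{fig.bases} shows two families of elements of $\cH$. We recall the
standard facts about the second one from \cite[Ch.~14]{Lic} and~\cite{MV}. The
unknot colored $2j$ and the theta graph colored $(n,n,2j)$ have the values
\[
\Delta_{2j}=\frac{\{2j+1\}}{\{1\}}\sim v^{4j},\qquad
\theta_n(j)=(-1)^{n+j}\,
\frac{\{n+j+1\}!\,\{n-j\}!\,\{j\}!^2}{\{1\}\,\{n\}!^2\,\{2j\}!}.
\]
The elements $E_{n-j}=\Delta_{2j}\,\theta_n(j)^{-1}I_j$ for $0\leq j\leq n$ form
a basis of $\cH$ consisting of orthogonal idempotents, and
$\tau(E_{n-j})=\Delta_{2j}$. Their sum is the unit; this is the fusion formula.
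Writing $X=\sum_iX(i)E_i$ identifies $\cH$ with the algebra of functions on
$\{0,\dots,n\}$. The untwisting formula says that $\sigma(i)=\mu_i$, where
\begin{equation}
\label{eq.mu}
\mu_{n-j}=(-1)^{n-j}v^{2j(j+1)-n(n+2)}.
\end{equation}

A crossingless diagram vanishes in $\cH$ if some arc has both ends at one
corner. So $B_0,\dots,B_n$ span $\cH$. As $B_k^\circ=B_{n-k}$, the direction of
the quarter turn does not matter in $\cH$. Both $\oplus$ and $*$ are commutative
on $\cH$, so \eqref{eq.T0} holds there exactly. Finally,
\begin{equation}
\label{eq.rot}
(X*\sigma)^\circ=X^\circ\sigma^{-1},\qquad \tau(X^\circ Y)=\tau(XY^\circ).
\end{equation}
The first identity holds because $\sigma^\circ=\sigma^{-1}$ by the second
Reidemeister move. For the other one, view $N(X\oplus Y)$ as two squares glued
along their boundaries to form a sphere. Turning one square has the same effect
as turning the other.

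\section{The colored Jones polynomial of Montesinos knots}
\label{sec.cj}

For $k=(k_1,\dots,k_m)\in\BZ_{\geq0}^m$ write $|k|=k_1+\dots+k_m$ and
\[
Q(k)=2(a_0-1)|k|^2+2(a_0+1)|k|-2\sum_{i=1}^ma_ik_i(k_i+1).
\]
This section proves the following formula. Up to terms independent of $k$, the
function $Q$ is the degree function of \cite[Theorem~3.2]{GLV}.

\begin{theorem}
\label{thm.degree}
For every $n\geq1$,
\[
\delta_K(n+1)=\alpha\,n(n+2)+2\beta n+\max_{|k|\leq n}Q(k).
\]
\end{theorem}

\subsection{Crossingless diagrams are Newton polynomials}

Define $z\in\cH$ and $b_0,\dots,b_n\in\cH$ by
\[
z(i)=z_i=\frac{\{n-i\}\{n-i+1\}}{\{n\}\{n+1\}},\qquad
b_k=\prod_{l=0}^{k-1}(z-z_l).
\]
We have $z_0=1$, $z_n=0$ and $z_i\sim v^{-4i}$ for $i<n$. So all $z_i$ lie in
$\cO$, and
\begin{equation}
\label{eq.nodes}
z_i-z_l\sim-v^{-4l}\qquad(l<i).
\end{equation}

\begin{lemma}
\label{lem.newton}
(a) $B_k=u_kb_k$ for a scalar $u_k\sim v^{2k^2}$.

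\noindent
(b) $B_k(i)=0$ for $i<k$, and $B_k(i)\sim(-v^2)^k$ for $i\geq k$.

\noindent
(c) The ring $\Lambda=\cO[z]\subset\cH$ has the $\cO$-basis $b_0,\dots,b_n$. If
$t=k_1+\dots+k_m\leq n$, then
$b_{k_1}\cdots b_{k_m}\in b_t+\sum_{j<t}\cO\,b_j$.
\end{lemma}

\begin{proof}
The idempotent on $n$ strands absorbs the one on $n-k$ strands. We may therefore
apply the fusion formula for the color $n-k$ to the two horizontal bundles of
$B_k$. By absorption again, each new vertex $(n-k,n-k,2j)$ forms a vertex
$(n,n,2j)$ with the $k$ vertical strands beside it. Thus
\[
B_k=\sum_{j=0}^{n-k}\frac{\Delta_{2j}}{\theta_{n-k}(j)}\,I_j
=\sum_{j=0}^{n-k}\frac{\theta_n(j)}{\theta_{n-k}(j)}\,E_{n-j}.
\]
For $j=n-i$ and $p=n-l$ with $l<i$,
\[
\frac{\theta_p(j)}{\theta_{p-1}(j)}
=-\frac{\{p+j+1\}\{p-j\}}{\{p\}^2}
=\frac{\{j\}\{j+1\}-\{p\}\{p+1\}}{\{p\}^2}
=\frac{\{n\}\{n+1\}}{\{n-l\}^2}\,(z_i-z_l).
\]
The last fraction does not depend on $i$ and is $\sim v^{4l+2}$. Multiplying
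over $0\leq l<k$ gives $B_k(i)=u_kb_k(i)$ for $i\geq k$, and both sides vanish
for $i<k$. This proves (a), and (b) follows from \eqref{eq.nodes}. Part (c)
holds because $b_k$ is a monic polynomial of degree $k$ over $\cO$, and the
minimal polynomial $\prod_{l=0}^n(z-z_l)$ of $z$ is monic over $\cO$ of degree
$n+1$.
\end{proof}

\begin{remark}
The basis $B_k$ is well known. Expansions of bubbles and twists in it appear in
\cite{Haj,Yua}, and the top coefficient of a product of the $B_k$ is visible in
the main formula of~\cite{LV2}. Our use of it is modeled on Habiro's Newton-type
basis of the skein algebra of the annulus; see~\cite{Mas}.
\end{remark}

\subsection{The positive tangles}

Write elements of $\cH$ as $X=\sum_kX_kb_k$. Call $X$ \emph{monotone} if all
$X_k$ are nonzero and $\deg X_0\geq\deg X_1\geq\dots\geq\deg X_n$.

\begin{lemma}
\label{lem.crossing}
(a) If $X$ is monotone or $X=1$, then $(X\sigma)_k\sim v^{n^2}X_0$ for all $k$.

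\noindent
(b) If $X$ is monotone, then
$(X*\sigma)_k\sim(-1)^{n-k}v^{n(n+2)-2k(k+1)}X_k$ for all $k$.

\noindent
In both cases the new element is monotone.
\end{lemma}

\begin{proof}
(a) Rescale so that $X_0=1$. Then $X\in\Lambda$, so all $X(i)$ lie in $\cO$, and
$X(0)=1$. By Lagrange interpolation,
\[
X\sigma=\sum_{i=0}^nX(i)\mu_iE_i,\qquad
E_i=\frac{\prod_{l\neq i}(z-z_l)}{\prod_{l\neq i}(z_i-z_l)}.
\]
The numerator of $E_i$ lies in $\Lambda$. By \eqref{eq.nodes} the denominator
has degree $-2i(i-1)-4i(n-i)$, while $\deg\mu_i=n^2-4ni+2i^2-2i$. Hence
$\mu_iE_i\in v^{n^2-4i}\Lambda$. Now compute modulo $v^{-1}\Lambda$. We have
$z_l\equiv0$ for $l\geq1$, so $b_k\equiv z^k-z^{k-1}$ for $k\geq1$, and
\[
v^{-n^2}X\sigma\equiv E_0\equiv z^n\equiv b_0+b_1+\dots+b_n .
\]

(b) For $Y\in\cH$ put $\xi_k(Y)=(-v^2)^{n-k}Y_k/u_k$ and
$\eta_k(Y)=Y^\circ(n-k)$. Since $Y^\circ=\sum_j(Y_j/u_j)B_{n-j}$,
Lemma~\ref{lem.newton}(b) gives
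\[
\eta_k(Y)=\sum_{j\geq k}c_{kj}\,\xi_j(Y)\qquad\text{with all }c_{kj}\sim1.
\]
Suppose that one of the sequences $\xi_k(Y)$, $\eta_k(Y)$ has nonzero terms of
strictly decreasing degree. Then $\xi_k(Y)\sim\eta_k(Y)$ for all $k$. This is
immediate for the first sequence, and follows by descending induction on $k$ for
the second.

As $X$ is monotone, the degrees of the $\xi_k(X)$ strictly decrease, so
$\eta_k(X)\sim\xi_k(X)$. By \eqref{eq.rot},
$\eta_k(X*\sigma)=\mu_{n-k}^{-1}\eta_k(X)$, and by \eqref{eq.mu} these degrees
strictly decrease too. Therefore $\xi_k(X*\sigma)\sim\mu_{n-k}^{-1}\xi_k(X)$,
which is the claim.
\end{proof}

For $0\leq r<1$ let $\kappa(r)=(-1)^{n\,o(r)}\,v^{c(r)n(n+2)-2e(r)n}$.

\begin{proposition}
\label{prop.pos}
If $0<r<1$ and $a=r[1]$, then
$(T_r)_k\sim\kappa(r)\,(-1)^{ak}v^{-2ak(k+1)}$ for $0\leq k\leq n$.
\end{proposition}

\begin{proof}
The construction of $T_r$ starts from the unit of $\cH$ with a horizontal
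crossing, so Lemma~\ref{lem.crossing} applies at every step. The leading term of
the coefficient of $b_0$ is multiplied by $v^{n^2}$ at a horizontal crossing and
by $(-1)^nv^{n(n+2)}$ at a vertical one. This gives $\kappa(r)$. After the last
horizontal crossing all coefficients have the same leading term, and exactly $a$
vertical crossings follow.
\end{proof}

\subsection{The negative tangle}

\begin{proposition}
\label{prop.neg}
For $0\leq t\leq n$,
\[
\tau(T_{r_0}b_t)\sim\kappa(\rho)\,(-1)^{(a_0+1)(n-t)}\,
v^{\,2n-a_0n(n+2)+2(a_0-1)t^2+2(a_0+1)t}.
\]
In particular its degree is strictly increasing in $t$.
\end{proposition}

\begin{proof}
First, $T_\rho(i)\sim\kappa(\rho)$ for every $i$. This is clear for $\rho=0$.
For $\rho>0$ it follows from Proposition~\ref{prop.pos}, since $b_0=1$ and all
$b_k(i)$ lie in $\cO$. By \eqref{eq.T0} and \eqref{eq.rot},
\[
\tau(T_{r_0}B_t)=\tau(T_\rho\,\sigma^{a_0}B_{n-t})
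=\sum_{j=0}^{t}\Delta_{2j}\,\mu_{n-j}^{a_0}\;T_\rho(n-j)\,B_{n-t}(n-j).
\]
In every term the last two factors have the leading terms $\kappa(\rho)$ and
$(-v^2)^{n-t}$. The degrees of the first two factors strictly increase with $j$.
So the sum is $\sim v^{4t}\mu_{n-t}^{a_0}\,\kappa(\rho)(-v^2)^{n-t}$. Now divide
by $u_t\sim v^{2t^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.degree}}

Expanding the positive tangles gives
\[
\tau(T_{r_0}T_{r_1}\cdots T_{r_m})=\sum_{k\in\{0,\dots,n\}^m}G_k,\qquad
G_k=\tau(T_{r_0}b_{k_1}\cdots b_{k_m})\prod_{i=1}^m(T_{r_i})_{k_i}.
\]

Suppose that $|k|\leq n$. Lemma~\ref{lem.newton}(c) and the last sentence of
Proposition~\ref{prop.neg} show that
$\tau(T_{r_0}b_{k_1}\cdots b_{k_m})\sim\tau(T_{r_0}b_{|k|})$. Multiply the
leading terms in Propositions \ref{prop.pos} and~\ref{prop.neg}. Using
$c(\rho)+\sum_{i\geq1}c(r_i)=c(D_K)-a_0$ and $a_0+1+a_i=q_i-q_0$, we get
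\[
G_k\sim\varepsilon\,(-1)^{\sum_i(q_i-q_0)k_i}\,
v^{(c(D_K)+2q_0)n(n+2)+2\beta n+Q(k)}
\]
with a sign $\varepsilon$ independent of $k$. Every $q_i-q_0$ is even, so all
these terms have leading coefficient $\varepsilon$.

Suppose that $|k|>n$. Since $b_{k_1}\cdots b_{k_m}\in\Lambda$, the first factor
of $G_k$ has degree at most $\deg\tau(T_{r_0}b_n)$. Lower some entries of $k$ to
obtain $k'$ with $|k'|=n$. This strictly raises the degree of
$\prod_i(T_{r_i})_{k_i}$, so $\deg G_k<\deg G_{k'}$.

The terms of top degree therefore have $|k|\leq n$ and do not cancel. The
theorem now follows from \eqref{eq.J}. \qed

\section{Quadratic integer programming}
\label{sec.QIP}

Let $h=(\sum_{i=1}^ma_i^{-1})^{-1}$ and $x_i=h/a_i$ for $1\leq i\leq m$. Then
$0<x_i<1$ and $\sum_ix_i=1$. Equation \eqref{eq.s} becomes
\begin{equation}
\label{eq.sh}
s=h+1-a_0,\qquad s_1=mh-a_0-1=s+(m-1)h-2.
\end{equation}

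\begin{lemma}
\label{lem.max}
If $s\geq0$, then $s_1\geq0$ and $\max_{|k|\leq n}Q(k)=O(1)$ as $n\to\infty$.
If $s<0$, then $\max_{|k|\leq n}Q(k)=-2sn^2-2s_1n+O(1)$.
\end{lemma}

\begin{proof}
Put $t=|k|$ and $k_i=x_it+y_i$, so that $\sum_iy_i=0$. Since $a_ix_i=h$,
\[
Q(k)=-2st^2-2s_1t-2\sum_{i=1}^ma_iy_i(y_i+1).
\]
We always have $y_i(y_i+1)\geq-1/4$. For each integer $t\geq0$ we can also round
the numbers $x_it$ up or down to integers with sum $t$, and then all $|y_i|<1$.
Hence
\[
\max_{|k|\leq n}Q(k)=\max_{t\in\{0,\dots,n\}}(-2st^2-2s_1t)+O(1).
\]
If $s<0$ and $n$ is large, the last maximum is attained at $t=n$. If $s\geq0$,
then $h\geq a_0-1\geq2$, so $s_1\geq0$ by \eqref{eq.sh}, and it is attained at
$t=0$.
\end{proof}

Inserting Lemma~\ref{lem.max} in Theorem~\ref{thm.degree} and replacing $n$ by
$n-1$ proves \eqref{eq.main}.

\section{Essential surfaces of Montesinos knots}
\label{sec.surfaces}

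\subsection{Edge-paths and candidate surfaces}

We recall the part of~\cite{HO} that we need. The Farey graph has a vertex
$\la p/q\ra$ for each reduced fraction, and an edge between $\la p/q\ra$ and
$\la p'/q'\ra$ when $|pq'-p'q|=1$. For $q\geq1$ give $\la p/q\ra$ the
coordinates $(q-1,p)$. Each edge has length $1$, and the coordinates are
extended linearly along it.

By an \emph{edge-path} we mean a path that starts at a vertex, moves along edges
toward strictly smaller positive denominators, and never runs along two sides of
a triangle in succession. It may stop at a rational point of its last edge. An
edge is \emph{decreasing} or \emph{increasing} according to the change in the
fraction. The two neighbors of a vertex with smaller denominator lie on opposite
sides of it. So the triangle condition is automatic for two consecutive edges
that both decrease or both increase.

An \emph{edge-path system} for $K$ consists of edge-paths
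$\gamma_0,\dots,\gamma_m$ of lengths $|\gamma_i|>0$, with $\gamma_i$ starting at
$\la r_i\ra$, that satisfy the \emph{gluing equations}: the endpoints have a
common first coordinate $w$, and their second coordinates sum to zero.

Such a system determines \emph{candidate surfaces} with $M$ sheets, for each
$M\geq1$ such that all $M|\gamma_i|$ are integers. Cut $S^3$ into $m+1$ balls,
one for each tangle, along $m+1$ disks with a common boundary circle. In the
$i$-th ball start with $M$ parallel disks along each strand, which end in arcs
of slope $r_i$ on a four-punctured sphere. Then follow $\gamma_i$ outward,
attaching $M$ saddles per unit of length. A saddle on the edge from $\la p/q\ra$
to $\la p'/q'\ra$ is a band that turns a pair of arcs of slope $p/q$ into a pair
of slope $p'/q'$. The gluing equations say that the pieces fit together.

The resulting surface $\Sigma$ meets each of the $m+1$ separating disks in
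$(2+w)M$ arcs, and their common boundary in $2(1+w)M$ points. Its $i$-th piece
has Euler characteristic $(2-|\gamma_i|)M$. Inclusion and exclusion gives, as
in~\cite{IM1},
\begin{equation}
\label{eq.chi}
\frac{\chi(\Sigma)}{\#\Sigma}=2-\sum_{i=0}^m|\gamma_i|-(m-1)w .
\end{equation}
The twist number $\tw(\Sigma)$ is twice the total decreasing length of the
system minus twice its total increasing length. By \cite[p.~460]{HO}, any two
candidate surfaces for $K$ satisfy%
\footnote{The sign agrees with our choice of $\sigma$: the checkerboard surfaces
of $P(3,3,3)$ have slopes $0$ and $-18$, and twist numbers $6$ and $-12$.}
\begin{equation}
\label{eq.twist}
\bs(\Sigma)-\bs(\Sigma')=\tw(\Sigma)-\tw(\Sigma').
\end{equation}

\begin{theorem}[\cite{HO,IM2}]
\label{thm.HO}
Let $m\geq2$. All candidate surfaces of an edge-path system are incompressible
if one of the following holds.
\begin{itemize}
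\item[(a)] The denominators at the two ends of the last edge of each $\gamma_i$
differ by at least $2$.
\item[(b)] $w>0$ and all edges of the system are decreasing.
\end{itemize}
\end{theorem}

Part (a) is contained in \cite[Corollary~2.4]{HO}. Part (b) was drawn from the
criteria in \cite[\S2]{HO} by Ichihara and Mizushima~\cite{IM2}, who call these
systems monotonically decreasing of type~I; see also \cite{Ich} and
\cite[Lemma~4.1]{LYL1}.

The frontier of a regular neighborhood of a candidate surface is a two-sided
candidate surface of the same system. By the loop theorem, under (a) or (b) a
connected candidate surface is thus $\pi_1$-injective. It is essential if
moreover $\chi<0$.

\subsection{The checkerboard surface}

To use \eqref{eq.twist} we need one candidate surface of known slope. Let $F$ be
the checkerboard surface of $D_K$ in which the regions above and below the row
of tangles are shaded. At every crossing the upper and lower quadrants are then
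shaded. Away from the crossings $F$ induces the blackboard framing. A crossing
$\sigma$ adds $1$ to this framing, since $N(\sigma)$ has writhe $-1$ and its
shaded surface is a disk, and a crossing $\sigma^\circ$ adds $-1$. Hence
\begin{equation}
\label{eq.F}
\bs(F)=\omega(D_K)+c(D_K)-2c(r_0).
\end{equation}

\begin{lemma}
\label{lem.F}
For $|r|<1$ there is an edge-path $\lambda_r$ from $\la r\ra$ to $\la0\ra$ with
$e(r)$ edges, all decreasing if $r>0$ and all increasing if $r<0$. If $r>0$, its
last edge starts at $\la1/(r[1]+1)\ra$. The surface $F$ is a one-sheeted
candidate surface of $(\lambda_{r_0},\dots,\lambda_{r_m})$.
\end{lemma}

\begin{proof}
By mirror symmetry assume $r\geq0$. We build $T_r$ one crossing at a time,
together with a path that describes its shaded surface. At each stage this
surface ends in two arcs of slope $0$. For the tangle $\mathbf0$ it is a pair of
disks, and the path is the vertex $\la0\ra$.

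A new crossing is a half twist of two endpoints, which carries the old surface
along and relabels its slopes. A vertical crossing relabels $p/q$ as $p/(p+q)$.
This fixes the slope $0$, and the twisted surface is the new shaded surface. A
horizontal crossing relabels $p/q$ as $(p+q)/q$, so the old surface now ends in
arcs of slope $1$. The new shaded surface has one more band, at the new
crossing. This band is a saddle, and it appends the edge from $\la1\ra$ to
$\la0\ra$.

The final path thus has $e(r)$ edges, all decreasing. For $r>0$ its last edge is
the image of the edge from $\la1\ra$ to $\la0\ra$ under $r[1]$ vertical
relabelings. Numerators and denominators weakly decrease along the path at every
stage, so after the last, vertical, step the denominators strictly decrease.
\end{proof}

The map $x\mapsto-1/(a_0+x)$ preserves Farey edges, is increasing on $[0,1)$,
and sends $p/q$ to a fraction with denominator $a_0q+p$. It therefore takes
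$\lambda_\rho$ to an edge-path $\lambda'$ from $\la r_0\ra$ to $\la-1/a_0\ra$
with $e(\rho)$ edges, all decreasing.

\subsection{The reference surface $R$}

Let $\gamma_0$ be $\lambda'$ followed by the increasing edge from
$\la-1/a_0\ra$ to $\la0\ra$. The vertex before $\la-1/a_0\ra$, if there is one,
lies strictly between $-1/a_0$ and $-1/(a_0+1)$. It is not adjacent to
$\la0\ra$, so $\gamma_0$ is an edge-path. Let $R$ be a one-sheeted candidate
surface of $(\gamma_0,\lambda_{r_1},\dots,\lambda_{r_m})$.

\begin{proposition}
\label{prop.R}
The surface $R$ is essential, with $\bs(R)=\alpha$ and $\chi(R)/\#R=\beta$.
\end{proposition}

\begin{proof}
The systems of $R$ and $F$ differ only in the path for $r_0$. By
\eqref{eq.count},
\[
\tw(R)-\tw(F)=2\bigl(e(\rho)-1+e(r_0)\bigr)=2c(\rho)=2c(r_0)+2q_0 .
\]
So $\bs(R)=\alpha$ by \eqref{eq.twist} and \eqref{eq.F}. Formula \eqref{eq.chi}
with $w=0$ gives $\chi(R)=\beta\leq1-m<0$. Having one sheet, $R$ is connected.
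Its last edges join $\la1/q_i\ra$ to $\la0\ra$, and $|q_i|-1\geq2$, so
Theorem~\ref{thm.HO}(a) applies.
\end{proof}

\subsection{The surface $S$}

\begin{proposition}
\label{prop.S}
If $s<0$, there is an essential surface $S$ with $\bs(S)=\alpha-2s$ and
$\chi(S)/\#S=\beta+2s-s_1$.
\end{proposition}

\begin{proof}
Continue $\lambda'$ along the decreasing path
$\la-1/a_0\ra,\la-1/(a_0-1)\ra,\dots,\la-1\ra$. The points of this continuation
have coordinates $(w,-1)$, with $w$ running from $a_0-1$ to $0$ at unit speed.
For $i\geq1$, the point at distance $x\leq1$ from the end of $\lambda_{r_i}$ has
coordinates $(a_ix,x)$. On these segments the gluing equations reduce to
$\sum_{i\geq1}w/a_i=1$, and so they have the unique solution $w=h$. It lies on
the segments because $0<h<a_0-1$ and $0<x_i<1$. We obtain an edge-path system in
which $\lambda'$ is continued for the length $a_0-1-h=-s$, and each
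$\lambda_{r_i}$ with $i\geq1$ is shortened by $x_i$.

Let $S$ be a component of one of its candidate surfaces. It has the same number
of sheets along every strand of $K$, and it consists of some of the initial
disks and some of the saddles. So $S$ is itself a candidate surface, whose paths
can differ from the given ones only in where they stop on their last edges. By
the uniqueness just noted, they do not differ at all.

Compared with $R$, the system has lost an increasing edge of length $1$ and
decreasing length $\sum_ix_i=1$, and it has gained decreasing length $-s$. Hence
$\tw(S)-\tw(R)=-2s$, which gives the slope. The total length has changed by
$-2-s$, so \eqref{eq.chi} and \eqref{eq.sh} give
\[
\frac{\chi(S)}{\#S}=\beta+2+s-(m-1)h=\beta+2s-s_1 .
\]
This is negative, since $\beta\leq-1$ and $(m-1)h\geq2(m-1)/m\geq1$. All edges
are decreasing and $w=h>0$, so $S$ is essential by Theorem~\ref{thm.HO}(b).
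\end{proof}

\begin{remark}
For this surface \cite{GLV} invokes \cite[Corollary~2.4]{HO}. That corollary
leaves out the case $m=2$, $3\in\{q_1,q_2\}$, which Theorem~\ref{thm.HO}(b)
covers.
\end{remark}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Formula \eqref{eq.main} was proved in Section~\ref{sec.QIP}. By Propositions
\ref{prop.R} and~\ref{prop.S}, its values are realized by $R$ if $s\geq0$ and by
$S$ if $s<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.P}]
Take $r_i=1/q_i$. Then $\rho=0$ and $e(r_i)=1$, so $\beta=1-m$. Also
$\alpha=\omega(D_P)+\sum_{i=0}^mq_i$, which is $\bs(F)$ by \eqref{eq.F}. As all
$q_i$ are odd, $F$ is a Seifert surface, and so $\alpha=0$. Now apply
Theorem~\ref{thm.main}. The inequality $s_1\geq0$ in (b) is part of
Lemma~\ref{lem.max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.M}]
The knots $K$ and $P$ have the same $q$. By Theorem~\ref{thm.main} and the
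previous proof, $K$ satisfies the conjecture with
\begin{equation}
\label{eq.KP}
\js_K=\js_P+\alpha,\qquad \jx_K=\jx_P+2(\beta+m-1),
\end{equation}
and $\sum_{i=0}^mq_i=-\omega(D_P)$. For $i\geq1$ the definitions give
\[
c(r_i)=q_i+r_i[2]-1+[r_i],\qquad e(r_i)=r_i[2]+[r_i]_e .
\]
For the negative tangle,
\[
c(r_0)=-q_0-q_0'-[r_0],\qquad e(\rho)=\frac{q_0'}{r_0[2]}-[r_0]_o .
\]
Indeed, if $\rho=0$ then $q_0'=[r_0]=[r_0]_o=0$ and $c(r_0)=a_0$. If $\rho>0$
then $q_0=r_0[1]$ and $q_0'=r_0[2]$, so $o(r_0)=a_0-[r_0]_o$ and
\eqref{eq.count} applies. Substituting these four identities in $\alpha$ and
$\beta$ turns \eqref{eq.KP} into the stated formulas.
\end{proof}

\begin{thebibliography}{LYL2}

\bibitem[FKP]{FKP}
D.~Futer, E.~Kalfagianni and J.~S. Purcell, \emph{Slopes and colored Jones
polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011),
1889--1896.

\bibitem[Ga1]{Ga1}
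S.~Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2}
(2011), 43--69.

\bibitem[Ga2]{Ga2}
S.~Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic
quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper~4.

\bibitem[GLV]{GLV}
S.~Garoufalidis, C.~R.~S. Lee and R.~van der Veen, \emph{The slope conjecture
for Montesinos knots}, Internat. J. Math. \textbf{31} (2020), arXiv:1807.00957.

\bibitem[Haj]{Haj}
M.~Hajij, \emph{The bubble skein element and applications}, J. Knot Theory
Ramifications \textbf{23} (2014).

\bibitem[HO]{HO}
A.~Hatcher and U.~Oertel, \emph{Boundary slopes for Montesinos knots}, Topology
\textbf{28} (1989), 453--480.

\bibitem[Ich]{Ich}
K.~Ichihara, \emph{Pairs of boundary slopes with small differences}, Bol. Soc.
Mat. Mex. \textbf{20} (2014), arXiv:1307.0107.

\bibitem[IM1]{IM1}
K.~Ichihara and S.~Mizushima, \emph{Bounds on numerical boundary slopes for
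Montesinos knots}, Hiroshima Math. J. \textbf{37} (2007), arXiv:math/0503190.

\bibitem[IM2]{IM2}
K.~Ichihara and S.~Mizushima, \emph{Lower bounds on boundary slope diameters for
Montesinos knots}, Kyungpook Math. J. \textbf{49} (2009), arXiv:math/0703252.

\bibitem[KT]{KT}
E.~Kalfagianni and A.~T. Tran, \emph{Knot cabling and the degree of the colored
Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

\bibitem[KL]{KL}
L.~H. Kauffman and S.~Lambropoulou, \emph{On the classification of rational
tangles}, Adv. in Appl. Math. \textbf{33} (2004), 199--237.

\bibitem[LV1]{LV1}
C.~R.~S. Lee and R.~van der Veen, \emph{Slopes for pretzel knots}, New York J.
Math. \textbf{22} (2016), 1339--1364.

\bibitem[LV2]{LV2}
C.~R.~S. Lee and R.~van der Veen, \emph{Cancellations in the degree of the
colored Jones polynomial}, arXiv:2006.01303.

\bibitem[LYL1]{LYL1}
X.~Leng, Z.~Yang and X.~Liu, \emph{The slope conjecture for a family of
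Montesinos knots}, arXiv:1710.07101.

\bibitem[LYL2]{LYL2}
X.~Leng, Z.~Yang and X.~Liu, \emph{The slope conjectures for 3-string Montesinos
knots}, New York J. Math. \textbf{25} (2019), 45--70.

\bibitem[Lic]{Lic}
W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in
Mathematics 175, Springer, 1997.

\bibitem[Mas]{Mas}
G.~Masbaum, \emph{Skein-theoretical derivation of some formulas of Habiro},
Algebr. Geom. Topol. \textbf{3} (2003), 537--556.

\bibitem[MV]{MV}
G.~Masbaum and P.~Vogel, \emph{$3$-valent graphs and the Kauffman bracket},
Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem[Yua]{Yua}
W.~Yuasa, \emph{The $\mathfrak{sl}_3$ colored Jones polynomials for $2$-bridge
links}, arXiv:1609.07289.

\end{thebibliography}

\end{document}
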